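# A short construction of four-manifolds with nonnegative Ricci curvature and prescribed asymptotic cone

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\Gamma<O(4)$ be a finite group acting freely on $S^3$. S. Zhou proved that, for some $\delta>0$, the cone $C(S^3_\delta/\Gamma)$ is the asymptotic cone of a complete four-manifold with $\mathrm{Ric}\ge0$. We give a short, self-contained proof, based on a conformal change of one explicit Kähler metric. The proof works for every $\delta<1$, which answers a question of Zhou.

## 1. Introduction

Throughout, $\Gamma<O(4)$ is a finite group acting freely on $S^3$, and $g_Y$ is the metric of curvature $1$ on $Y=S^3/\Gamma$. The cone $C(S^3_\delta/\Gamma)$ has the metric $dt^2+\delta^2t^2g_Y$.

**Previous results.** Bruè, Pigati and Semola [BPS] showed that the cross-sections of noncollapsed four-dimensional tangent cones are homeomorphic to spherical space forms. They asked whether every space form occurs. Zhou [Z, Theorem 1.1] answered this: for every $\Gamma$ there are *some* $\delta>0$ and a complete four-manifold with $\mathrm{Ric}\ge0$ asymptotic to $C(S^3_\delta/\Gamma)$. His is the only proof I know of; see also the survey [Se].

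Zhou also asked for the supremum $\delta_\Gamma\le1$ of the possible values of $\delta$. Ricci-flat examples give $\delta_\Gamma=1$ for subgroups of $SU(2)$ [K] and for certain further cyclic groups [Su, Wri]. For general $\Gamma$, de Borbon and Spotti [dBS] constructed Ricci-flat examples, but these have cone singularities along curves.

**Theorem 1.** *For every $\Gamma$ and every $\delta\in(0,1)$, there is a complete smooth four-manifold $M$ with $\mathrm{Ric}\ge0$ which, outside a compact set, is isometric to the complement of a ball about the vertex of $C(S^3_\delta/\Gamma)$. If $\Gamma<U(2)$, then $M$ can be taken diffeomorphic to the minimal resolution of $\mathbb C^2/\Gamma$.*

This contains Theorem 1.1 and Proposition 1.1 of [Z]. It also shows that $\delta_\Gamma=1$ for all $\Gamma$. Rescaling and letting $\delta\to1$ exhibits the flat cone $\mathbb R^4/\Gamma$ as a noncollapsed limit of manifolds with $\mathrm{Ric}\ge0$. We make no claim about whether $\delta=1$ is attained.

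**What is new in the proof.** Like Zhou, we resolve the singularity one blow-up at a time. His pieces end in narrow cones. To fit them together, each step needs a collapsed edge metric, a local product structure and a new conical point. The links are then made round using Ricci flow and a construction of Colding and Naber. Noncyclic groups need a second construction.

Our pieces end in annuli of the *unit* sphere $S^4$ modulo a finite group, so they fit into any orbifold point with that group after a simple cutoff. All the steps just listed disappear, and one formula covers every group. The geometric argument consists of one curvature computation, one inequality and two cutoffs.

**Borrowed ideas.** The metric (1) below is of the orthotoric type studied in [ACG], or of Calabi type when $q=1$. Related metrics on weighted blow-ups appear in [MS, AR]. Raising Ricci curvature by conformal deformations that exploit convexity is an old idea; see [E]. Lemma 2(a) is classical [T, §4.4], and Lemma 7 is a case of the deformation lemma of Gao–Yau and Wraith [GY, Wra]. We include proofs of both.

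## 2. The groups and their blow-ups

For an integer $q\ge1$, let $T_q=\{\mathrm{diag}(\tau,\tau^q):|\tau|=1\}<U(2)$.

**Lemma 2.**

(a) *$\Gamma$ is conjugate in $O(4)$ to a subgroup of $U(2)$.*

(b) *Let $\Gamma<U(2)$ be nontrivial. After a conjugation in $U(2)$, there is a $q$ with*
$$n:=|\Gamma\cap T_q|\ge q+1,$$
*such that $\Gamma\subset T_q$ if $\Gamma$ is cyclic, and $q=1$ otherwise.*

*Proof.* The only involution in $O(4)$ acting freely on $S^3$ is $-I$. So $-I\in\Gamma$ whenever $|\Gamma|$ is even. The finite subgroups of $SO(3)$ are cyclic, dihedral, $A_4$, $S_4$ or $A_5$. Thus those of odd order are cyclic, and in a noncyclic one the involutions generate a subgroup of odd index.

(a) An orientation-reversing element of $O(4)$ has eigenvalue $1$, so $\Gamma<SO(4)$. Writing rotations as $w\mapsto aw\bar b$, with unit quaternions $a,b$, identifies $SO(4)/\{\pm I\}$ with $SO(3)\times SO(3)$. Let $\bar\Gamma$ be the image of $\Gamma$, and let $L_1,L_2$ be its two projections.

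It suffices to show that some $L_j$ is cyclic. Then $L_j$ fixes a unit imaginary quaternion, and left or right multiplication by it is a $\Gamma$-invariant orthogonal complex structure.

We may assume that $|\Gamma|$ is even, so that $\Gamma$ is the full preimage of $\bar\Gamma$. A pair of half-turns lifts to an involution other than $-I$, so it does not lie in $\bar\Gamma$. Hence all involutions of $\bar\Gamma$ lie in the same factor, say the first. They generate a normal subgroup $N$. The kernel of $\bar\Gamma\to L_1$ has odd order, so every involution of $L_1$ lifts to an involution of $\bar\Gamma$. If $L_1$ is not cyclic, it follows that $N$ has odd index in $\bar\Gamma$. Then $L_2$, a quotient of $\bar\Gamma/N$, has odd order and is cyclic.

(b) If $\Gamma$ is abelian, diagonalize it. By freeness, both diagonal entries are faithful characters. So $\Gamma$ is generated by $\mathrm{diag}(e^{2\pi i/n},e^{2\pi iq/n})$, where $n=|\Gamma|$ and $1\le q\le n-1$.

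If $\Gamma$ is not abelian, its image in $U(2)/T_1\cong SO(3)$ is not cyclic. So $|\Gamma|$ is even and $-I\in\Gamma\cap T_1$. ∎

Until the end of Section 4, fix $\Gamma,q,n$ as in (b). The circle $T_q$ commutes with $\Gamma$. Therefore $S^1=T_q/(\Gamma\cap T_q)$ acts on $Y$, effectively and with finite stabilizers, by
$$e^{i\psi}\cdot[w_1,w_2]=[e^{i\psi/n}w_1,\;e^{iq\psi/n}w_2].$$
Define the orbifold
$$X=(Y\times\mathbb C)/S^1,\qquad (y,\zeta)\sim(e^{i\psi}\cdot y,\;e^{-i\psi}\zeta),$$
and the smooth proper function $x=|\zeta|^2$ on it. We identify $\{x>0\}$ with $(0,\infty)\times Y$ by $[y,\sqrt x\,e^{i\psi}]\mapsto(x,e^{i\psi}\cdot y)$.

**Lemma 3.** *$X$ has finitely many singular points, all in $\{x=0\}$. Each is modelled on $\mathbb C^2/G$, where $G<U(2)$ is cyclic and acts freely on $S^3$. If $\Gamma$ is cyclic, then $|G|<|\Gamma|$.*

*Proof.* The local group at $[y,0]$ is the stabilizer $G<S^1$ of $y$. It acts by rotations on the plane normal to the orbit in $Y$. This action is faithful, because $S^1$ acts effectively and isometrically on $Y$. The group $G$ also acts faithfully on the factor $\mathbb C$. So it acts freely away from the origin, and the singular points are isolated in the compact set $\{x=0\}$.

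If $\Gamma\subset T_q$, then $G$ is a quotient of the stabilizer in $T_q$ of a point of $S^3$. Hence $|G|\le q<n=|\Gamma|$. ∎

## 3. An explicit Kähler metric

Let $f$ be a smooth function on $[0,\infty)$ with
$$f(0)=0,\qquad f'(0)=n-1-q,\qquad f'\ge0,\qquad f''\le0 .$$
Such functions exist because $n\ge q+1$. On $(0,\infty)\times S^3$, put
$$A=x+1,\qquad B=x+q,\qquad H=A|w_1|^2+B|w_2|^2,\qquad F=AB-q+f(x),$$
$$\alpha=\mathrm{Im}(\bar w_1dw_1+\bar w_2dw_2),\qquad\theta=\alpha/H.$$
Then $H\ge1$, $F(0)=0$, $F'(0)=n$ and $F'=A+B+f'\ge2$. Define the Riemannian metric
$$g=H\Big(\frac{dx^2}{4F}+F\theta^2+|dw_1-iAw_1\theta|^2+|dw_2-iBw_2\theta|^2\Big).\tag{1}$$
It is invariant under diagonal unitary matrices, and under all of $U(2)$ if $q=1$. So it descends to $(0,\infty)\times Y$.

For motivation, the computations below show that $f\equiv0$ would give a Ricci-flat metric with cone angle $2\pi(q+1)/n\le2\pi$ along $\{x=0\}$. The role of $f$ is to open this angle to $2\pi$.

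**Lemma 4.** *$g$ extends to a smooth orbifold metric on $X$.*

*Proof.* Pull $g$ back to $S^3\times(\mathbb C\setminus0)$, with $\zeta=\sqrt x\,e^{i\psi}$. The forms
$$\nu=\frac{x\,d\psi}{n}=\frac{\mathrm{Im}(\bar\zeta\,d\zeta)}{n},\qquad\sigma=\frac{\alpha-\nu}{H}$$
are smooth on $S^3\times\mathbb C$. The form $\alpha$ pulls back to $\alpha+(H-x)\,d\psi/n$, so $\theta$ pulls back to $d\psi/n+\sigma$. The last two terms in (1) become
$$|dw_1-iw_1(\nu+A\sigma)|^2+|dw_2-iw_2(\nu+B\sigma)|^2 .$$
Since $F=nx+O(x^2)$ is smooth, the first two terms become $\frac1n|d\zeta+in\zeta\sigma|^2$ plus smooth multiples of $dx^2$ and $(\nu+x\sigma)^2$.

So the pullback extends smoothly across $\zeta=0$, where it equals
$$H\Big(\tfrac1n|d\zeta|^2+|dw_1-iw_1\sigma|^2+|dw_2-iqw_2\sigma|^2\Big).\tag{2}$$
The kernel of (2) is spanned by the orbit direction $(iw_1,iqw_2,0)$. Thus the pullback is a smooth Riemannian metric on slices transverse to the orbits, and these are the orbifold charts. ∎

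**Lemma 5.** *The metric $g$ satisfies*
$$\mathrm{Ric}_g\ge-\frac{2f'}{H^2}\,g,\qquad|\nabla x|^2=\frac{4F}H,\qquad\Delta x=\frac{4F'}H,$$
*and $\nabla^2x\ge0$ wherever $f\le1$.*

*Proof.* By continuity, we may work where $x\,w_1w_2\ne0$. Write $w=(ce^{i\phi_1},se^{i\phi_2})$, with $c=\cos\xi$ and $s=\sin\xi$. Then $\alpha=c^2d\phi_1+s^2d\phi_2$. Put
$$\beta=(A\,d\phi_2-B\,d\phi_1)/H,\qquad k=(B-A)sc.$$
We have
$$d\phi_1=A\theta-s^2\beta,\qquad d\phi_2=B\theta+c^2\beta,\qquad dH=dx+2k\,d\xi.\tag{3}$$
So the last two terms in (1) add up to $d\xi^2+s^2c^2\beta^2$, and $g$ has the orthonormal coframe
$$e^1=\tfrac12\sqrt{H/F}\,dx,\qquad e^2=\sqrt{HF}\,\theta,\qquad e^3=\sqrt H\,d\xi,\qquad e^4=\sqrt H\,sc\,\beta.$$
Write $e^{ij}=e^i\wedge e^j$.

*The metric is Kähler.* Declare $e^1+ie^2$ and $e^3+ie^4$ to be of type $(1,0)$. The fundamental form
$$e^{12}+e^{34}=\tfrac12\,d\big(Bc^2d\phi_1+As^2d\phi_2\big)$$
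is closed. By (3), so are the two $(1,0)$-forms
$$A\Big(\frac{dx}{2F}+i\theta\Big)-s^2\Big(\frac{d\xi}{sc}+i\beta\Big)=\frac{A\,dx}{2F}+d\log c+i\,d\phi_1,$$
$$B\Big(\frac{dx}{2F}+i\theta\Big)+c^2\Big(\frac{d\xi}{sc}+i\beta\Big)=\frac{B\,dx}{2F}+d\log s+i\,d\phi_2.$$
Write them locally as $dz_1$ and $dz_2$. Then
$$dz_1\wedge dz_2=\frac{(e^1+ie^2)\wedge(e^3+ie^4)}{sc\sqrt F}.$$
So $z_1,z_2$ are holomorphic coordinates, $g$ is Kähler, and $\det(g_{j\bar l})$ is a constant multiple of $Fs^2c^2$.

*The Ricci curvature.* With $d^c=i(\bar\partial-\partial)$, the Ricci form is $\rho=-\frac12dd^c\log(Fs^2c^2)$. Subtracting the pluriharmonic function $2\,\mathrm{Re}(z_1+z_2)$ from $\log(Fs^2c^2)$ leaves a function of $x$ with derivative $(F'-A-B)/F=f'/F$. Since $d^cx=2F\theta$, we get $\rho=-d(f'\theta)$.

By (3), $d\alpha=2\,d\xi\wedge(k\theta+sc\,\beta)$. Hence
$$d\theta=\frac{d\alpha-dH\wedge\theta}{H}=\frac2{H^2}(e^{34}-e^{12}),$$
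and therefore
$$\rho=\Big(\frac{2f'}{H^2}-\frac{2f''}H\Big)e^{12}-\frac{2f'}{H^2}\,e^{34}.$$
The Ricci bound follows from $f'\ge0\ge f''$.

*The Hessian.* The gradient of $x$ is $V=P\,\partial_x$, where $P=|\nabla x|^2=4F/H$. Put $D=F'H-F$. We have $e^1=P^{-1/2}dx$ and $e^2=\frac12P^{1/2}\alpha$, and also
$$\partial_xP=\frac{4D}{H^2},\qquad\partial_\xi P=-\frac{2kP}H,\qquad\partial_x\beta=\frac{(B-A)\,\theta}{H}.$$
Using $\mathcal L_Vdx=dP$, we find
$$\frac{H^2}2\,\mathcal L_V(e^1,e^2,e^3,e^4)=\big(De^1-2k\sqrt F\,e^3,\ \ De^2,\ \ Fe^3,\ \ Fe^4+2k\sqrt F\,e^2\big).$$
Since $\nabla^2x=\frac12\mathcal L_Vg$, this gives
$$\frac{H^2}2\nabla^2x=(D-k^2)\big((e^1)^2+(e^2)^2\big)+(\sqrt F\,e^3-ke^1)^2+(\sqrt F\,e^4+ke^2)^2.$$
The trace of the right side is $2D+2F=2F'H$, so $\Delta x=4F'/H$. Finally, $k^2=(H-A)(B-H)$. Hence
$$D-k^2=H^2+f'H+q-f,$$
which is positive when $f\le1$. ∎

## 4. The conformal change

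Let $0<r\le\frac12$. An **$r$-cap for $\Gamma$** is a compact connected Riemannian four-orbifold with $\mathrm{Ric}>0$ whose boundary has a collar isometric to $(r-\varepsilon,r]\times Y$, for some $\varepsilon>0$, with the metric
$$g_{\rm rd}=dt^2+\sin^2t\;g_Y$$
of constant curvature $1$.

**Proposition 6.** *For every $r\in(0,\frac12]$, some sublevel set $\{x\le x_0\}\subset X$ carries a metric making it an $r$-cap for $\Gamma$.*

*Proof.* For $\lambda>0$, take
$$f(x)=(n-1-q)\,\lambda\int_0^x(u+\lambda^{10})^{-1/10}\,du,\qquad v=1+\lambda x+f,\qquad\tilde g=\frac{4\lambda}{v^2}\,g.$$
This $f$ satisfies the conditions of Section 3, and also $-xf''\le f'/10$.

*Step 1: $\mathrm{Ric}_{\tilde g}>0$ wherever $v\le\frac{11}{10}$.* In dimension four, the conformal change formula reads
$$\mathrm{Ric}_{\tilde g}=\mathrm{Ric}_g+\frac{2\nabla^2v}v+\Big(\frac{\Delta v}v-\frac{3|\nabla v|^2}{v^2}\Big)g.$$
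In the region considered, $f\le\frac1{10}$ and $v'>0\ge v''$. So Lemma 5 gives
$$\nabla^2v=v'\nabla^2x+v''dx^2\ge\frac{4Fv''}H\,g,\qquad\Delta v=\frac{4(F'v'+Fv'')}H,\qquad|\nabla v|^2=\frac{4Fv'^2}H.$$
Therefore, for $x>0$,
$$\mathrm{Ric}_{\tilde g}\ge\frac{4F'v'}{Hv}\left[1-\frac{v\,f'}{2HF'v'}-\frac{3F}{xF'}\Big(\frac{-xv''}{v'}+\frac{xv'}v\Big)\right]g.\tag{4}$$
We bound the terms in the bracket.

- Since $f'\le v'$, $H\ge1$ and $F'\ge2$, we have $\frac{vf'}{2HF'v'}\le\frac v4\le\frac{11}{40}$.
- Since $(xF')'=F'+2x+xf''\ge\frac9{10}F'$, integration gives $\frac F{xF'}\le\frac{10}9$.
- We have $-xv''=-xf''\le v'/10$.
- By concavity, $xv'\le v-1\le\frac1{10}$.

So the bracket is at least
$$1-\frac{11}{40}-\frac{10}3\cdot\frac2{10}=\frac7{120}.$$
The factor $4F'v'/(Hv)$ is continuous and positive up to $x=0$. Hence $\mathrm{Ric}_{\tilde g}>0$ on $\{x=0\}$ as well.

*Step 2: $\tilde g$ converges to the round metric.* Substitute $x=R^2/\lambda$, with $R=\tan(t/2)$. Then
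$$f=\tfrac{10}9(n-1-q)\Big(\lambda^{1/10}(R^2+\lambda^{11})^{9/10}-\lambda^{10}\Big).$$
As $\lambda\to0$, we have, smoothly on compact subsets of $\{R>0\}$,
$$f\to0,\qquad v\to1+R^2,\qquad\lambda A,\ \lambda B,\ \lambda H\to R^2,\qquad\lambda^2F\to R^4.$$
Since $\alpha^2+|dw-iw\alpha|^2=g_Y$, formula (1) gives
$$\tilde g\longrightarrow\frac{4\,(dR^2+R^2g_Y)}{(1+R^2)^2}=g_{\rm rd}.$$

*Step 3: cut off.* The function $v$ is increasing, and its value at $t=r$ tends to $1+\tan^2(r/2)<\frac{11}{10}$. So for small $\lambda$, Step 1 applies on the whole compact set $\{t\le r\}\subset X$.

Fix a smooth function $\chi(t)\in[0,1]$ that equals $0$ for $t\le r/2$ and $1$ near $t=r$. The metric $(1-\chi)\tilde g+\chi g_{\rm rd}$ equals $\tilde g$ on $\{t\le r/2\}$. On $[r/2,r]\times Y$, it converges in $C^2$ to $g_{\rm rd}$, which has $\mathrm{Ric}=3g_{\rm rd}$. For small $\lambda$, it therefore makes $\{t\le r\}$ an $r$-cap. ∎

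## 5. Construction of $M$

**Lemma 7.** *Let $p$ be an interior point, with local group $G$, of a Riemannian four-orbifold with $\mathrm{Ric}>0$. The metric can be changed in an arbitrarily small neighbourhood of $p$, keeping $\mathrm{Ric}>0$, so that some ball about $p$ has the metric $dt^2+\sin^2t\;g_{S^3/G}$.*

*Proof.* Let $h_0$ be the given metric in normal coordinates $u\in\mathbb R^4$ at $p$, in which $G$ acts orthogonally. Let $h_1$ be the metric of the unit sphere $S^4$ in normal coordinates. Both are $G$-invariant and equal to $I+O(|u|^2)$.

Fix a smooth $\chi:\mathbb R\to[0,1]$ that equals $0$ on $(-\infty,1]$ and $1$ on $[2,\infty)$. For large $N$, put
$$\chi_N=\chi\big(-N^{-1}\log|u|\big),\qquad h=h_0+\chi_N(h_1-h_0).$$
This metric is $G$-invariant. It equals $h_1$ for $|u|\le e^{-2N}$ and $h_0$ for $|u|\ge e^{-N}$.

For $j=1,2$ we have $|\partial^j\chi_N|\le CN^{-1}|u|^{-j}$. So as $N\to\infty$, uniformly on $|u|\le e^{-N}$,
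$$h=I+o(1),\qquad\partial h=o(1),\qquad\partial^2h=(1-\chi_N)\,\partial^2h_0(0)+\chi_N\,\partial^2h_1(0)+o(1).$$
The Ricci tensor is linear in the second derivatives of the metric, up to terms quadratic in the first derivatives. Hence
$$\mathrm{Ric}_h=(1-\chi_N)\,\mathrm{Ric}_{h_0}(0)+\chi_N\,\mathrm{Ric}_{h_1}(0)+o(1),$$
which is positive for large $N$. ∎

**Proposition 8.** *Every finite $\Gamma<U(2)$ acting freely on $S^3$ has an $r$-cap without singular points, for every $r\in(0,\frac12]$.*

*Proof.* For the trivial group, take a ball in $S^4$. We treat the cyclic groups by induction on their order, and then the noncyclic groups.

Take the $r$-cap of Proposition 6. By Lemma 3, it has finitely many singular points, and the assertion is already known for each of their local groups $G$. By Lemma 7, we may assume that the metric is $dt^2+\sin^2t\;g_{S^3/G}$ on disjoint balls of some small radius $2r'$ about these points. Replace each concentric ball of radius $r'$ by a nonsingular $r'$-cap for $G$. The metric is given by the same formula on both sides of each seam, so the result is smooth and has $\mathrm{Ric}>0$. ∎

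**Proof of the first assertion of Theorem 1.** By Lemma 2(a), we may assume $\Gamma<U(2)$. Choose $r\in(0,\frac12]$ with $\cos r>\delta$, and take a nonsingular $r$-cap for $\Gamma$.

Extend $\sin t$ from $[0,r]$ to a smooth concave function $\varphi$ on $[0,\infty)$ with $\varphi'=\delta$ for large $t$. Attach $[r,\infty)\times Y$ to the cap, with the metric $dt^2+\varphi^2g_Y$. Its sectional curvatures lie between $-\varphi''/\varphi\ge0$ and $(1-\varphi'^2)/\varphi^2\ge0$.

The resulting manifold $M$ is smooth and complete, with $\mathrm{Ric}\ge0$. For large $t$, its metric is $dt^2+\delta^2(t+t_0)^2g_Y$ for a constant $t_0$. This is the metric of $C(S^3_\delta/\Gamma)$. ∎

This completes the proof of Zhou's theorem.

## 6. The diffeomorphism type

It remains to prove the second assertion of Theorem 1. We follow the induction of Proposition 8. The claim is that the cap is diffeomorphic, relative to its boundary $Y$, to the preimage of the closed unit ball in the minimal resolution of $\mathbb C^2/\Gamma$. This is clear for the trivial group.

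Complexifying the circle action identifies $X$ with the complex orbifold $\big((\mathbb C^2\setminus0)/\Gamma\times\mathbb C\big)/\mathbb C^*$. The map
$$X\to\mathbb C^2/\Gamma,\qquad[w,\zeta]\mapsto[\zeta^{1/n}w_1,\ \zeta^{q/n}w_2]$$
is proper and holomorphic. It contracts the curve $E=\{x=0\}$ and is biholomorphic elsewhere. It sends $\{x\le1\}$ onto the unit ball and is the identity on the boundary $Y$. Scaling $\zeta$ identifies $\{x\le x_0\}$ with $\{x\le1\}$.

At a singular point, the metric (2) is Hermitian on the tangent space $\ker\alpha\oplus\mathbb C$. So in Lemma 7 we may use normal coordinates from a unitary frame. These agree to first order with holomorphic coordinates that linearize $G$, and linear interpolation gives an equivariant isotopy between the two charts near the origin. By induction, the gluing in Proposition 8 therefore replaces each singular point of $X$ by its minimal resolution, up to diffeomorphism.

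We obtain a resolution of $\mathbb C^2/\Gamma$. It is minimal unless the proper transform $\tilde E$ of $E$ is a $(-1)$-curve. At a singular point of order $p$, the curve $E$ is a coordinate axis. By the Hirzebruch–Jung description [BHPV, III.5], resolving that point lowers its rational self-intersection by $p'/p$, for an integer $1\le p'<p$. There are two cases.

- If $\Gamma$ is cyclic, then $X$ is the bundle $\mathcal O(-n)$ over the weighted projective line $\mathbb P(1,q)$. So $\tilde E^2\le E^2=-n/q<-1$.
- Otherwise, $X$ is the quotient of $\mathcal O(-n)\to\mathbb P^1$ by the noncyclic group $\Gamma/(\Gamma\cap T_1)<SO(3)$. So $E^2<0$, and there are three singular points, whose orders satisfy $\sum1/p_j>1$. Again $\tilde E^2<-1$.

Hence the resolution is minimal. Attaching $[r,\infty)\times Y$ to the cap gives the whole minimal resolution, and Theorem 1 is proved. ∎
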